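\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm,hyperref}

\newtheorem{theorem1}{Theorem}
\newtheorem{corollary1}[theorem1]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Sb}{\mathscr{S}_b}
\newcommand{\Pf}{\mathscr{P}_{\mathrm f}}
\newcommand{\m}{\bm{m}}
\newcommand{\cc}{\curvearrowright}

\begin{document}

\title{The structure of inner amenable groups of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conjugation invariant means on countable groups of finite rational cohomological dimension in which finite subgroups have bounded order and amenable subgroups are elementary amenable. This class contains all CAT(0) groups, mapping class groups and the groups $\mathrm{Out}(\F_n)$, and it is closed under subgroups, extensions and finite graphs of groups. We show that such a group has a normal subgroup with amenable quotient, each of whose elements commutes with almost every element of the group for every conjugation invariant mean. It follows that the group is inner amenable exactly when it commensurates a subgroup $\Z^r$, $r\geq 1$, with amenable image in $\mathrm{GL}_r(\Q)$. We also characterize Jones--Schmidt stability for these groups by relative property (T). In dimension two no assumption on subgroups is needed: a finitely generated nonamenable group of cohomological dimension two is inner amenable if and only if it is a generalized Baumslag--Solitar group.
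\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Inner amenability beyond linear groups}
All groups are countable. A {\bf mean} on a set is a finitely additive probability measure defined on all of its subsets. An {\bf invariant mean on $G$} will always be a mean which is invariant under conjugation. The group $G$ is {\bf inner amenable} if it carries an atomless invariant mean \cite{Ef75}.

For linear groups this property is completely understood. Using a theorem of Dani \cite{Da85}, Tucker-Drob \cite{TD} proved that all invariant means on a linear group $G$ concentrate on an amenable normal subgroup $\mathscr{I}(G)$, and that $G/C_G(\mathscr{I}(G))$ is amenable. He deduced characterizations of inner amenability and of stability. The argument needs the minimal condition on centralizers, and its conclusion already fails for the Baumslag--Solitar group $\mathrm{BS}(2,3)$, which is inner amenable \cite{St06} but has no nontrivial amenable normal subgroup.

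Outside the linear setting, one has obstructions, such as acylindrical hyperbolicity \cite{DGO17}, proper proximality \cite{BIP21} and a nonzero $\ell^2$-Betti number \cite{TD26}. One also has the results of Duchesne, Tucker-Drob and Wesolek \cite{DTW21}, which locate invariant means relative to an action on a tree or a cube complex. Our aim is an algebraic description of inner amenability which asks for neither a linear representation nor a particular action. The finiteness of dimension takes the place of the chain condition.

\begin{definition}
Let $\T$ be the class of groups $G$ such that $\cd_\Q G<\infty$, the finite subgroups of $G$ have bounded order, and every amenable subgroup of $G$ is elementary amenable.
\end{definition}

The last condition is a weak form of the Tits alternative. The class $\T$ contains hyperbolic groups, groups acting geometrically on proper CAT(0) spaces \cite{AB98}, mapping class groups \cite{Mc85}, and $\mathrm{Out}(\F_n)$ \cite{BFH}. It is closed under subgroups, extensions and fundamental groups of finite graphs of groups (Proposition \ref{prop:closure}). Linearity is preserved by neither of the last two operations.

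\subsection{The kernel of the invariant means}
Following \cite{DTW21}, the {\bf kernel} of a mean $\m$ on $G$ is the subgroup
\[
\ker(\m)=\{g\in G : \m(C_G(g))=1\}.
\]
It is normal when $\m$ is invariant. Let $\K(G)$ be the intersection of the kernels of all invariant means on $G$, with or without atoms. For every finite $S\subseteq\K(G)$, every invariant mean concentrates on $C_G(S)$. Our main result is the following analogue of Dani's theorem.

\begin{theorem1}\label{thm:kernel}
Let $G\in\T$.
\begin{enumerate}
\item The group $G/\K(G)$ is amenable.
\item There is a finite set $S\subseteq \K(G)$ such that $C_G(S)$ is virtually solvable of finite Hirsch length. In particular, a single virtually solvable subgroup carries all invariant means on $G$.
\end{enumerate}
\end{theorem1}

For linear $G$ one has $\K(G)=C_G(\mathscr{I}(G))$, and the groups $C_G(S)$ stabilize at $\mathscr{I}(G)$. For $G\in\T$ they need not stabilize, and none of the amenable ones need be normal.

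\subsection{The structure theorem}
A subgroup $\Lambda\leq G$ is {\bf commensurated} if $\Lambda\cap g\Lambda g^{-1}$ has finite index in $\Lambda$ for all $g\in G$. If moreover $\Lambda\cong\Z^r$, conjugation defines the {\bf modular homomorphism} $G\to\mathrm{GL}(\Lambda\otimes\Q)$. A group is {\bf asymptotically commutative} if each of its finite subsets has infinite centralizer.

\begin{theorem1}\label{thm:structure}
For $G\in\T$ the following are equivalent:
\begin{enumerate}
\item $G$ is inner amenable.
\item $G$ has a commensurated subgroup $\Lambda\cong\Z^r$, $r\geq1$, whose modular homomorphism has amenable image.
\item $G$ has an asymptotically commutative normal subgroup with virtually solvable quotient.
\end{enumerate}
\end{theorem1}

In \cite[\S6.3]{TD} it is shown, for an arbitrary group, that (2) holds if and only if some atomless invariant mean concentrates on a finitely generated abelian subgroup. The new point is to reach (2) from a mean about which nothing is known.

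\begin{corollary1}\label{cor:simple}
Let $G\in\T$ be finitely generated, and assume that its finite index subgroups have finite abelianization. Then $G$ is inner amenable if and only if some finite index subgroup has infinite center. In particular, no finitely generated simple group in $\T$ is inner amenable.
\end{corollary1}

\begin{proof}
Every virtually solvable quotient of $G$ is finite, and a finitely generated asymptotically commutative group has infinite center. This gives one direction. Conversely, an infinite center of a finite index subgroup yields infinitely many finite conjugacy classes, and hence an atomless invariant mean.
\end{proof}

\subsection{Dimension two}
Recall that a {\bf generalized Baumslag--Solitar group} is the fundamental group of a finite graph of infinite cyclic groups. These groups are stable, hence inner amenable, by a result of Kida \cite[Corollary 19]{TD}. In dimension two they are the only finitely generated nonamenable examples.

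\begin{theorem1}\label{thm:two}
Let $G$ be a nonamenable group with $\cd_\Z G\leq2$. Then the conclusions of Theorems \ref{thm:kernel} and \ref{thm:structure} hold for $G$, and $G$ is inner amenable if and only if it has a commensurated infinite cyclic subgroup. If $G$ is finitely generated, this happens if and only if $G$ is a generalized Baumslag--Solitar group.
\end{theorem1}

\subsection{Stability}
A group is {\bf stable} if it has a free ergodic probability measure preserving (p.m.p.) action whose orbit equivalence relation absorbs the ergodic hyperfinite relation of type $\mathrm{II}_1$ under direct product \cite{JS87}. The first conclusion of Theorem \ref{thm:kernel} is all that one needs in order to decide stability.

\begin{theorem1}\label{thm:stable}
Let $G$ be a group such that $G/\K(G)$ is amenable, for instance $G\in\T$. Then the following are equivalent:
\begin{enumerate}
\item $G$ is stable.
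\item For no finite $S\subseteq\K(G)$ does the pair $(G,C_G(S))$ have relative property \emph{(T)}.
\end{enumerate}
\end{theorem1}

For linear groups this specializes to \cite[Theorem 16]{TD}. The proof uses two of the sufficient conditions for stability established there.

\subsection{The hypotheses}
Neither finite dimension nor bounded torsion can be omitted.

\begin{example}
Let $\F_2\cc X$ be a transitive amenable action on an infinite set in which each nontrivial element has finitely many fixed points \cite{vD90}. Let $G=H\wr_X\F_2$, where $H$ is $\Z$ or $\Z/2\Z$. Amenable subgroups of $G$ are metabelian. In the first case $G$ is torsionfree, and in the second $\cd_\Q G\leq2$.

An invariant mean on $X$ gives an atomless invariant mean on the standard generators of $\bigoplus_XH$. Its kernel is $\bigoplus_XH$, so $G/\K(G)$ is nonamenable. A commensurated copy of $\Z^r$ would have trivial image in $\F_2$. It would therefore lie in $\bigoplus_XH$, and its support would be a finite invariant subset of $X$. So Theorem \ref{thm:structure} fails as well.
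\end{example}

\begin{remark}\label{rem:open}
We do not know how to remove the assumption on amenable subgroups in dimensions three and higher. It is an open question whether every amenable group with $\cd_\Z<\infty$ is virtually solvable \cite{De16}; a positive answer would place every group with $\cd_\Z<\infty$ in $\T$. For a nonamenable group with $\cd_\Z=n$, our proofs need this only in dimension $n-1$ (see \S\ref{sec:two}). Thus, by \cite{De16}, the conclusions of Theorems \ref{thm:kernel} and \ref{thm:structure} also hold for nonamenable groups with $\cd_\Z G=3$ whose integral group ring is a domain.
\end{remark}

The proof considers invariant means on finite \emph{subsets} of $G$, and all of them at once. In \S\ref{sec:sets} we show that almost every finite subset generates an amenable group. In \S\ref{sec:comm} we choose a mean which maximizes the Hirsch length of this group, and find that it sees only one commensurability class. In \S\ref{sec:kernel} we pass from commuting with finite index subgroups of this class to commuting with almost every element.

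\section{Means on finite subsets}\label{sec:sets}

\subsection{Preliminaries}
We begin with a standard fact about stabilizers.

\begin{lemma}\label{lem:stab}
Let $G\cc X$ preserve a mean $\mu$, and let $N$ be a normal subgroup of $G$ with $G/N$ nonamenable. Then $G_xN/N$ is nonamenable for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
Let $X_0$ be the set of $x$ for which $G_xN/N$ is amenable. Working one orbit at a time, choose means $\nu_x$ on $G/N$, for $x\in X_0$, with $\nu_{gx}=g\nu_x$. If $\mu(X_0)>0$, then $\mu(X_0)^{-1}\int_{X_0}\nu_x\,d\mu$ is a translation invariant mean on $G/N$.
\end{proof}

Let $\Pf(G)$ be the set of finite subsets of $G$, with the conjugation action. The stabilizer of $F\in\Pf(G)$ contains $C_G(F)$ with finite index. The {\bf join} of two means $\mu,\nu$ on $\Pf(G)$ is the mean
\[
(\mu\vee\nu)(E)=\int\nu(\{F' : F\cup F'\in E\})\,d\mu(F).
\]
It is invariant if $\mu$ and $\nu$ are. We view a mean $\m$ on $G$ as a mean on singletons, and put $\m^{(1)}=\m$ and $\m^{(k+1)}=\m^{(k)}\vee\m$.

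\begin{lemma}\label{lem:atoms}
\begin{enumerate}
\item Let $\mu$ be a mean on a set with an equivalence relation. If $\int\mu([x])\,d\mu(x)=1$, then some class has measure $1$.
\item Let $\m$ be a mean on $G$ and let $\pi:G\to Y$ be a map. If $|\pi(F)|\leq k$ for $\m^{(k+1)}$-almost every $F$, then $\pi_*\m$ concentrates on at most $k$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Some class has measure $a>1/2$. The integral is at most $a^2+(1-a)^2$, so $a=1$.

(2): The masses of the atoms of $\pi_*\m$ are summable, so among sets of at most $k$ points there is one of largest measure, say $1-\delta$. By induction, $\m^{(j+1)}(\{F:|\pi(F)|=j+1\})\geq\delta^j$ for $j\leq k$. Hence $\delta=0$.
\end{proof}

\subsection{Commuting subgroups and dimension}
A map $f:H\to G$ between groups is a {\bf coarse embedding} if, for all sequences $(x_i)$ and $(y_i)$ in $H$, the elements $x_i^{-1}y_i$ leave every finite set exactly when the elements $f(x_i)^{-1}f(y_i)$ do. By a theorem of Sauer \cite[Theorem 1.2]{Sa06}, if $H$ coarsely embeds in $G$ and $\cd_RH<\infty$, then $\cd_RH\leq\cd_RG$. We use this for $R=\Z$ and $R=\Q$.

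\begin{lemma}\label{lem:dim}
Assume that $\cd_RG<\infty$. Let $B,K_1,\dots,K_n$ be pairwise commuting subgroups of $G$, with each $K_i$ nonamenable. Then $\cd_RB+n\leq\cd_RG$.
\end{lemma}

\begin{proof}
We may assume that each $K_i$ has a finite symmetric generating set $S_i$. The group $K_i/Z(K_i)$ is infinite, so its Cayley graph contains a bi-infinite geodesic. Lift this geodesic to a path $\gamma_i:\Z\to K_i$ with $\gamma_i(t)^{-1}\gamma_i(t+1)\in S_i$. Define $f:B\times\Z^n\to G$ by $f(b,t)=b\gamma_1(t_1)\cdots\gamma_n(t_n)$. Then
\[
f(b,t)^{-1}f(b',t')=b^{-1}b'\prod_i\gamma_i(t_i)^{-1}\gamma_i(t_i').
\]
If $b^{-1}b'$ and $t'-t$ range over finite sets, so does this element. Conversely, conjugation on $K_i$ gives a homomorphism $BK_1\cdots K_n\to K_i/Z(K_i)$, which takes the displayed element to one of length $|t_i'-t_i|$. So if the displayed element ranges over a finite set, then so does $t'-t$, and hence so does $b^{-1}b'$. Thus $f$ is a coarse embedding. Since $\cd_R(B\times\Z^n)=\cd_RB+n<\infty$, Sauer's theorem applies.
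\end{proof}

The induction in the next proof is the one used for \cite[Theorem 9]{TD}.

\begin{proposition}\label{prop:amenable}
Assume that $\cd_\Q G<\infty$, and let $\mu$ be an invariant mean on $\Pf(G)$. Then $\langle F\rangle$ is amenable for $\mu$-almost every $F$.
\end{proposition}

\begin{proof}
Otherwise, after restricting and normalizing $\mu$, we may assume that $\langle F\rangle$ is nonamenable for almost every $F$. Suppose that $K_1,\dots,K_n$ are pairwise commuting nonamenable subgroups of $G$, where $n\geq0$. By Lemma \ref{lem:stab}, applied to $K_i\cc\Pf(G)$, the group $K_i\cap C_G(F)$ is nonamenable for almost every $F$. So for some $F$ the groups
\[
K_1\cap C_G(F),\ \dots,\ K_n\cap C_G(F),\ \langle F\rangle
\]
are all nonamenable, and they commute pairwise. We can therefore make $n$ arbitrarily large, contrary to Lemma \ref{lem:dim}.
\end{proof}

\subsection{Tame groups}
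Write $h(B)$ for the Hirsch length of an elementary amenable group $B$. Let $\Sb$ be the class of finitely generated elementary amenable groups $B$ such that $h(B)\leq b$ and all finite subgroups of $B$ have order at most $b$.

\begin{definition}
A group $G$ is {\bf tame} if there is a $b$ such that, for every invariant mean $\mu$ on $\Pf(G)$, we have $\langle F\rangle\in\Sb$ for $\mu$-almost every $F$.
\end{definition}

We have $h(B)\leq\cd_\Q B$ by \cite[Lemma 2]{Hi91}. Proposition \ref{prop:amenable} therefore shows that \emph{every group in $\T$ is tame}. We will prove Theorems \ref{thm:kernel} and \ref{thm:structure} for all tame groups.

\begin{proposition}\label{prop:closure}
The class $\T$ is closed under subgroups, extensions, and fundamental groups of finite graphs of groups.
\end{proposition}

\begin{proof}
The first two assertions are immediate, since $\cd_\Q$ is monotone and is subadditive in extensions. Let $G$ act cocompactly on a tree, without inversions and with vertex stabilizers in $\T$. Then $\cd_\Q G\leq 1+\max_v\cd_\Q G_v$, and finite subgroups of $G$ fix vertices. An amenable subgroup has a subgroup of index at most two which fixes a vertex or an end. The latter is an extension of a directed union of amenable subgroups of vertex stabilizers by a cyclic group, so it is elementary amenable.
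\end{proof}

\section{A commensurability class}\label{sec:comm}

\subsection{Groups of finite Hirsch length}
Let $B$ be elementary amenable with $h(B)<\infty$, and let $\tau(B)$ be its largest locally finite normal subgroup. By \cite{HL92,We95}, the Fitting subgroup of $B/\tau(B)$ is torsionfree nilpotent, and the quotient by it is finitely generated and virtually abelian. If the finite subgroups of $B$ have bounded order, then $\tau(B)$ is finite and $B$ is virtually solvable. The next lemma is well known, but we include a proof.

\begin{lemma}\label{lem:index}
Let $A\leq B$, where $B\in\Sb$ and $h(A)=h(B)$. Then $[B:A]<\infty$ and $\tau(A)\leq\tau(B)$.
\end{lemma}

\begin{proof}
To bound the index we may factor out $\tau(B)$ and pass to a finite index subgroup. So assume that $B$ has a torsionfree nilpotent normal subgroup $P$ with $B/P$ abelian. Put $A_0=A\cap P$. By additivity of Hirsch length, $h(A_0)=h(P)$ and $[B:AP]<\infty$. We may therefore assume that $B=AP$.

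Since $B$ is finitely generated and $B/P$ is finitely presented, $P/P'$ is a finitely generated $\Z[B/P]$-module. Its quotient module $P/A_0P'$ has Hirsch length zero, so it is a torsion group, and hence it has finite exponent $e$. By multilinearity of commutators, the abelian group $\gamma_i(P)/\gamma_i(A_0)\gamma_{i+1}(P)$ has exponent dividing $e^i$, where $\gamma_i$ now denotes the lower central series. The upper central factors of $P$ are torsionfree abelian of finite rank, so $P$ has finite Pr\"ufer rank. These quotients are therefore finite, and $[P:A_0]<\infty$. This proves that $[B:A]<\infty$.

Elements of $\tau(A)$ now have finite order and finitely many $B$-conjugates. By Dietzmann's lemma they lie in $\tau(B)$.
\end{proof}

\subsection{A mean of maximal type}

\begin{proposition}\label{prop:class}
Let $G$ be tame, with constant $b$. Then there are a finite normal subgroup $T$ of $G$ and a conjugation invariant family $\C\subseteq\Sb$ of subgroups of $G$ with the following properties:
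\begin{enumerate}
\item[{\bf (P1)}] Any two members of $\C$ are commensurable, and $\tau(B)=T$ for all $B\in\C$.
\item[{\bf (P2)}] For some invariant mean $\mu$ on $\Pf(G)$, we have $\langle F\rangle\in\C$ for $\mu$-almost every $F$.
\item[{\bf (P3)}] For every invariant mean $\nu$ on $\Pf(G)$, $\nu$-almost every $F$ is contained in a member of $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\langle F\rangle\in\Sb$, define the {\bf type} of $F$ to be the pair $(h(\langle F\rangle),|\tau(\langle F\rangle)|)$. There are finitely many types, and we order them lexicographically. Write $F\sim F'$ if $\langle F\rangle$ and $\langle F'\rangle$ are commensurable and $\tau(\langle F\rangle)=\tau(\langle F'\rangle)$. By Lemma \ref{lem:index}, the type is monotone under inclusion, and if $F\subseteq F'$ have the same type, then $F\sim F'$.

Choose the largest type which has positive measure for some invariant mean, and let $E$ be the set of all $F$ of this type. By restricting and normalizing, we get an invariant mean $\mu$ with $\mu(E)=1$.

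Let $\nu$ be any invariant mean on $\Pf(G)$. By tameness, $(\mu\vee\nu)$-almost every set has a type. Larger types are null by maximality, and smaller types are null by monotonicity. Hence
\begin{equation}\label{eqn:join}
\int_E\nu(\{F' : F\cup F'\in E\})\,d\mu(F)=1.
\end{equation}

First take $\nu=\mu$. If $F$, $F'$ and $F\cup F'$ all lie in $E$, then $F\sim F\cup F'\sim F'$. By \eqref{eqn:join} and Lemma \ref{lem:atoms}(1), some $\sim$-class $E_0\subseteq E$ has $\mu(E_0)=1$. Its conjugates are also conull classes, so $E_0$ is invariant. Let $\C=\{\langle F\rangle:F\in E_0\}$, and let $T$ be the common value of $\tau$ on $\C$. Then $T$ is normal, and {\bf (P1)} and {\bf (P2)} hold.

Now let $\nu$ be arbitrary. If $F\in E_0$ and $F\cup F'\in E$, then $F\cup F'\in E_0$, so $F'$ is contained in a member of $\C$. Thus \eqref{eqn:join} gives {\bf (P3)}.
\end{proof}

\begin{remark}\label{rem:T}
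The family $\{B/T:B\in\C\}$ has properties {\bf (P1)}--{\bf (P3)} in $G/T$, with the trivial group in place of $T$. For {\bf (P3)}, transport a mean from $\Pf(G/T)$ to $\Pf(G)$ by taking preimages.
\end{remark}

\section{The kernel of an invariant mean}\label{sec:kernel}

Throughout \S\ref{sec:NM} and \S\ref{sec:comm2}, let $\C\subseteq\Sb$ be a conjugation invariant family of subgroups of $G$ which satisfies {\bf (P1)}--{\bf (P3)} with $T=1$.

\subsection{Two normal subgroups}\label{sec:NM}
Fix $A\in\C$ and define
\begin{align*}
N&=\{g\in G : g\text{ centralizes a finite index subgroup of }A\},\\
M&=\{g\in G : g\text{ centralizes a finite index subgroup of }A\cap N\}.
\end{align*}
By {\bf (P1)} these subgroups do not depend on the choice of $A$, so they are normal. Clearly $N\leq M$.

\begin{lemma}\label{lem:NM}
\begin{enumerate}
\item $G/N$ is amenable.
\item There is a $k$ such that $[B:B\cap M]\leq k$ for all $B\in\C$.
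\item If $B\in\C$ and $g,g'\in B\cap M$ are conjugate by an element of $N$, then $g=g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $\langle F\rangle\in\C$ then $C_G(F)\leq N$, so the stabilizer of $F$ has finite image in $G/N$. Now apply {\bf (P2)} and Lemma \ref{lem:stab}.

(2): The group $D=B\cap N$ consists of the elements of $B$ with finitely many $B$-conjugates. It is torsionfree by Dietzmann's lemma, since $\tau(B)=1$. A torsionfree group with finite conjugacy classes is abelian, so $D$ is torsionfree abelian of rank at most $b$. An automorphism of $D$ which is trivial on a finite index subgroup is trivial. Hence $B\cap M=C_B(D)$, and $B/(B\cap M)$ embeds in $\mathrm{GL}(D\otimes\Q)$. Its image is finite, because a finite index subgroup of $B$ fixes a basis. By Minkowski's theorem, the finite subgroups of $\mathrm{GL}_b(\Q)$ have bounded order.

(3): Write $g'=ngn^{-1}$ with $n\in N$. The element $x=g^{-1}g'$ lies in $B\cap N=D$, so it commutes with $g$. Since $n$ centralizes a finite index subgroup of $B$, it commutes with $g^j$ for some $j\geq1$. Then $g^j=(g')^j=g^jx^j$, and so $x=1$.
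\end{proof}

\subsection{Commuting with almost every element}\label{sec:comm2}
We cannot apply {\bf (P3)} directly to the sets $\{g,ngn^{-1}\}$ with $n$ fixed, as they do not depend equivariantly on $g$. We get around this with the self-joining introduced in the proof of the location lemma of \cite{DTW21}.

\begin{lemma}\label{lem:onM}
If $\m$ is an invariant mean on $G$ with $\m(M)=1$, then $N\leq\ker(\m)$.
\end{lemma}

\begin{proof}
By Day's convexity argument there is a net $(p_i)$ of finitely supported probability vectors on $M$ which converges weak${}^*$ to $\m$ and satisfies $\|g\cdot p_i-p_i\|_1\to0$ for all $g\in G$. Here $G$ acts by conjugation. For a probability vector $p$ on $M$, put
\[
\tilde p=\sum_O\frac{p|_O\otimes p|_O}{p(O)},
\]
where $O$ runs over the $N$-conjugacy classes in $M$ with $p(O)>0$. This is a probability vector on pairs of $N$-conjugate elements of $M$. The map $p\mapsto\tilde p$ is equivariant since $N$ is normal.

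For nonzero vectors $u,v\geq0$ we have
\[
\frac{u\otimes u}{\|u\|_1}-\frac{v\otimes v}{\|v\|_1}
=(u-v)\otimes\frac{u}{\|u\|_1}+v\otimes\Big(\frac{u}{\|u\|_1}-\frac{v}{\|v\|_1}\Big),
\]
and the right side has norm at most $3\|u-v\|_1$. Summing over the classes $O$ gives $\|\tilde p-\tilde q\|_1\leq3\|p-q\|_1$. So every cluster point of $(\tilde p_i)$ is a $G$-invariant mean on pairs. By {\bf (P3)}, applied to its image under $(g,g')\mapsto\{g,g'\}$, and by Lemma \ref{lem:NM}(3), this mean concentrates on the diagonal $\Delta$. Hence $\tilde p_i(\Delta)\to1$.

Fix $n\in N$. If $g\in O$ does not commute with $n$, then
\[
\min\{p(g),p(ngn^{-1})\}\leq\min\{p(g),p(O)-p(g)\}\leq\frac{2p(g)(p(O)-p(g))}{p(O)}.
\]
Summing over $g$, we obtain
\[
p(G\setminus C_G(n))\leq\|n\cdot p-p\|_1+2(1-\tilde p(\Delta)).
\]
Taking $p=p_i$ and passing to the limit gives $\m(C_G(n))=1$.
\end{proof}

For a general invariant mean, $N$ need not lie in the kernel. In the infinite dihedral group, for example, $N$ is the group of translations, and some invariant means concentrate on the reflections. The next lemma shows that the failure is always amenable.

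\begin{lemma}\label{lem:general}
For every invariant mean $\m$ on $G$, the group $G/\ker(\m)$ is amenable.
\end{lemma}

\begin{proof}
By {\bf (P3)} and Lemma \ref{lem:NM}(2), $\m^{(k+1)}$-almost every set meets at most $k$ cosets of $M$. By Lemma \ref{lem:atoms}(2), $\m$ concentrates on a finite set $\Theta$ of cosets of $M$, each of positive measure. For $\theta\in\Theta$, let $\m_\theta$ be the normalized restriction of $\m$ to $\theta$. Conjugation by $G$ permutes these means, and conjugation by $N\leq M$ fixes each of them. The formula
\[
\m'(E)=\sum_{\theta\in\Theta}\m(\theta)\int\m_\theta(gE)\,d\m_\theta(g)
\]
therefore defines an invariant mean, and $\m'(M)=1$.

Fix $\theta\in\Theta$ and let $n\in N$. Lemma \ref{lem:onM}, applied to $\m'$, gives
\[
\int\m_\theta(gC_G(n))\,d\m_\theta(g)=1.
\]
By Lemma \ref{lem:atoms}(1), some left coset of $C_G(n)$ is $\m_\theta$-conull. The element $ngn^{-1}g^{-1}$ is constant on this coset. Calling it $d_\theta(n)$, we have
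\begin{equation}\label{eqn:d}
ngn^{-1}=d_\theta(n)g\qquad\text{for $\m_\theta$-almost every }g.
\end{equation}

Since $\m_\theta$ is invariant under conjugation by $n$, \eqref{eqn:d} shows that it is invariant under left translation by $d_\theta(n)$. So for $n,n'\in N$ and almost every $g$,
\[
(n'n)g(n'n)^{-1}=n'\big(d_\theta(n)g\big)(n')^{-1}=d_\theta(n')d_\theta(n)g.
\]
Thus $d_\theta:N\to G$ is a homomorphism. Its image acts freely on $G$ by left translation and preserves a mean, so it is amenable. Its kernel is $N\cap\ker(\m_\theta)$.

It follows that $N/(N\cap\ker(\m))$ embeds in the amenable group $\prod_{\theta\in\Theta}d_\theta(N)$. Together with Lemma \ref{lem:NM}(1), this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}
We will use the following averaging procedure. Suppose that $L$ is normal in $G$, that $\lambda$ is a left invariant mean on $G/L$, and that $\nu$ is an $L$-invariant mean on a $G$-set. Then $\int g\nu\,d\lambda(gL)$ is a $G$-invariant mean on that set, and it is atomless if $\nu$ is.

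\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $G$ be tame, and take $T$ and $\C$ from Proposition \ref{prop:class}.

(1): For each $g\notin\K(G)$, choose an invariant mean whose kernel omits $g$. Let $\m$ be a convex combination, with positive weights, of these countably many means and the point mass at the identity. Then $\ker(\m)=\K(G)$.

Let $\bar\m$ be the image of $\m$ in $G/T$, and let $L$ consist of the elements of $C_G(T)$ whose image lies in $\ker(\bar\m)$. By Remark \ref{rem:T} and Lemma \ref{lem:general}, $L$ is a normal subgroup with amenable quotient. For $n\in L$ put $c_n(g)=g^{-1}ngn^{-1}$. For almost every $g$ this element lies in $T\cap C_G(T)=Z(T)$. Hence, for $n,n'\in L$ and almost every $g$,
\[
c_{nn'}(g)=c_n(g)\,n\,c_{n'}(g)\,n^{-1}=c_n(g)c_{n'}(g).
\]
So $n\mapsto c_n$ is a homomorphism from $L$ to the abelian group of $Z(T)$-valued functions modulo $\m$-null sets. Its kernel is $L\cap\ker(\m)$. Therefore $G/\ker(\m)$ is amenable.

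(2): Let $X$ be the invariant set of those $F\in\Pf(G)$ which lie in no member of $\C$. Let $S_0\subseteq S_1\subseteq\cdots$ be finite sets exhausting $\K(G)$. Suppose that for each $i$ there is some $F_i\in X$ with $F_i\subseteq C_G(S_i)$. A cluster point of the point masses at the $F_i$ is then a $\K(G)$-invariant mean on $X$. By (1) we can average it to a $G$-invariant mean on $X$, which contradicts {\bf (P3)}.

So for some $i$, every finite subset of $C_G(S_i)$ lies in a member of $\Sb$. Then $C_G(S_i)$ is elementary amenable, of Hirsch length at most $b$, and its finite subgroups have order at most $b$. It is therefore virtually solvable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $G$ be tame, and take $T$ and $\C$ from Proposition \ref{prop:class}.

(1)$\Rightarrow$(2): Let $\m$ be an atomless invariant mean. Then $\m^{(b+1)}$-almost every set has $b+1$ elements. By {\bf (P3)}, some member of $\C$ has more than $b$ elements and so is infinite. Hence all members of $\C$ are infinite.

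Assume first that $T=1$. Fix $A\in\C$ and let $P$ be its Fitting subgroup. Then $P$ is torsionfree nilpotent. It is nontrivial, since $A$ is infinite and $A/P$ is virtually abelian.

We claim that $P$ is commensurated. Given $g\in G$, choose a finite index normal subgroup $A_1$ of $A$ inside $gAg^{-1}$. The group $A_1\cap gPg^{-1}$ has finite index in $gPg^{-1}$. It has finitely many $A$-conjugates, and each of them is nilpotent and normal in $A_1$. By Fitting's theorem their product is a nilpotent normal subgroup of $A$, so it lies in $P$. As $g$ was arbitrary, the claim follows.

Roots are unique in a torsionfree nilpotent group, so the center of a finite index subgroup $P_1\leq P$ is $P_1\cap Z(P)$. Therefore $Z(P)$ is commensurated as well. It is torsionfree abelian of some rank $r$ with $1\leq r\leq b$. Choose $\Lambda\cong\Z^r$ inside $Z(P)$. Any two finitely generated subgroups of $Z(P)$ of rank $r$ are commensurable, so $\Lambda$ is commensurated. Its modular homomorphism is trivial on $N$, and hence has amenable image by Lemma \ref{lem:NM}(1).

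For general $T$, apply this argument to $G/T$, using Remark \ref{rem:T}. The preimage in $G$ of the resulting subgroup contains a copy of $\Z^r$ of finite index. This copy is commensurated and has the same modular image.

(2)$\Rightarrow$(3): Let $L$ be the kernel of the modular homomorphism. By the Tits alternative in characteristic zero, $G/L$ is virtually solvable. We have $\Lambda\leq L$, and each finite subset of $L$ centralizes a finite index subgroup of $\Lambda$.

(3)$\Rightarrow$(1): Let $L$ be the given normal subgroup. Choose distinct elements $c_i\in L$ such that each element of $L$ commutes with all but finitely many of them. A cluster point of the corresponding point masses is an atomless $L$-invariant mean. Now average over $G/L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:two}
Let $G$ be nonamenable with $\cd_\Z G\leq n$, and let $\mu$ be an invariant mean on $\Pf(G)$. For almost every $F$, the group $\langle F\rangle$ is amenable by Proposition \ref{prop:amenable}, and $C_G(F)$ is nonamenable by Lemma \ref{lem:stab}. Lemma \ref{lem:dim} then gives $\cd_\Z\langle F\rangle\leq n-1$. Since $G$ is torsionfree, it is tame as soon as its amenable subgroups of dimension at most $n-1$ are elementary amenable. This justifies Remark \ref{rem:open}.

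\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $n=2$ above. For almost every $F$ the group $\langle F\rangle$ is free by Stallings' theorem, and being amenable it is cyclic. So $G$ is tame with $b=1$. Theorems \ref{thm:kernel} and \ref{thm:structure} therefore apply, and the proof of the latter gives $r=1$. The condition on the modular image is automatic, because $\mathrm{GL}_1(\Q)$ is abelian.

The last assertion follows from a theorem of Kropholler \cite[Theorem C]{Kr90}: a noncyclic group is a generalized Baumslag--Solitar group if and only if it is finitely generated, has cohomological dimension at most two, and has an infinite cyclic subgroup which meets all of its conjugates nontrivially.
\end{proof}

\section{Stability}

\subsection{Known criteria}
Let $G\cc(X,\mu)$ be a p.m.p.\ action, not necessarily free. Consider measurable maps $T_n:X\to G$ for which $T_n^0:x\mapsto T_n(x)\cdot x$ is a bijection of $X$. They form a {\bf stability sequence} if
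\begin{enumerate}
\item[(i)] $\mu(T_n^0A\triangle A)\to0$ for every measurable $A\subseteq X$;
\item[(ii)] $\mu(\{x:T_n(g\cdot x)=gT_n(x)g^{-1}\})\to1$ for every $g\in G$;
\item[(iii)] there are sets $A_n$ with $\mu(gA_n\triangle A_n)\to0$ for every $g\in G$, but $\mu(T_n^0A_n\triangle A_n)\not\to0$.
\end{enumerate}
A group is stable if and only if one of its p.m.p.\ actions has a stability sequence. Necessity is due to Jones and Schmidt \cite{JS87}, and sufficiency to Kida \cite[Theorem 1.4]{Ki}.

Next, let $K$ be a normal subgroup of $G$ with amenable quotient. By \cite[Theorem 18]{TD}, $G$ is stable under either of the following hypotheses, whose labels we keep.
\begin{enumerate}
\item[{\bf (H3)}] $K$ is an increasing union of subgroups $L_i$, each having a central subgroup $D_i$ such that $(L_i,D_i)$ does not have relative property (T).
\item[{\bf (H6)}] $C_K(S)$ is nonabelian for every finite $S\subseteq K$.
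\end{enumerate}

Finally, we use two equivalent forms of relative property (T) for a pair $(G,C)$, which hold without normality of $C$ \cite{Jo05}. The first is that almost invariant unit vectors in unitary representations of $G$ are close to $C$-invariant vectors. The second is that every conditionally negative definite function on $G$ is bounded on $C$. By the second, the property is unchanged if $C$ is replaced by a finite index subgroup.

\subsection{Centralizers with infinite image}

\begin{lemma}\label{lem:infinite}
Let $K$ be a normal subgroup of $G$ with $G/K$ amenable. Suppose that $C_G(S)$ has infinite image in $G/K$ for every finite $S\subseteq K$. Then $G$ is stable.
\end{lemma}

\begin{proof}
Let $G$ act on $(X,\mu)$ through a free p.m.p.\ action of $G/K$. Fix a finite set $E\subseteq G$, a finite measurable partition $\mathcal P$ of $X$, and $\epsilon>0$. By \cite{OW80} the orbit equivalence relation has a subrelation $\mathcal R$ with finite classes such that the set
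\[
X_0=\{x:(x,g\cdot x)\in\mathcal R\text{ for all }g\in E\}
\]
has measure at least $1-\epsilon$.

Partition a measurable transversal of $\mathcal R$ into countably many sets $Y_j$, each equipped with a finite set $\Sigma_j\subseteq G$, so that the following hold. For $y\in Y_j$, the map $s\mapsto s\cdot y$ is a bijection from $\Sigma_j$ to the $\mathcal R$-class of $y$. For $s\in\Sigma_j$, the set $sY_j$ lies in a single atom of $\mathcal P$.

Let $S_j=K\cap\Sigma_j^{-1}E\Sigma_j$. By assumption $C_G(S_j)$ has infinite orbits on $X$. By Poincar\'e recurrence, its orbit equivalence relation restricted to $Y_j$ has infinite classes almost everywhere. So, modulo null sets, there are a measurable map $c:Y_j\to C_G(S_j)$ and a set $Y_j'\subseteq Y_j$ such that $y\mapsto c(y)\cdot y$ is an involution of $Y_j$ exchanging $Y_j'$ with $Y_j\setminus Y_j'$. Define
\[
T(s\cdot y)=s\,c(y)\,s^{-1}\quad(y\in Y_j,\ s\in\Sigma_j),
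\qquad A=\bigcup_j\Sigma_jY_j'.
\]
Then $T^0(s\cdot y)=s\,c(y)\cdot y$. Thus $T^0$ is a bijection which preserves each atom of $\mathcal P$, and $T^0A=X\setminus A$. Since $A$ is $\mathcal R$-invariant, $\mu(gA\triangle A)\leq\epsilon$ for $g\in E$.

Let $x=s\cdot y\in X_0$ with $y\in Y_j$, and let $g\in E$. Then $g\cdot x=s'\cdot y$ for some $s'\in\Sigma_j$. By freeness of the action of $G/K$, the element $(s')^{-1}gs$ lies in $S_j$, so it commutes with $c(y)$. Therefore
\[
T(g\cdot x)=s'c(y)(s')^{-1}=gs\,c(y)\,s^{-1}g^{-1}=gT(x)g^{-1}.
\]
Letting $E$ exhaust $G$, letting $\mathcal P$ run through an increasing generating sequence, and letting $\epsilon\to0$, we obtain a stability sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Write $K=\K(G)$.

(1)$\Rightarrow$(2): Let $(T_n)$ be a stability sequence, with sets $A_n$ as in (iii). Suppose that $(G,C)$ has relative property (T), where $C=C_G(S)$ and $S\subseteq K$ is finite. By (ii), every cluster point of the distributions of the maps $T_n$ is an invariant mean on $G$. Such a mean concentrates on $C$, so $\mu(\{x:T_n(x)\in C\})\to1$.

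Let $f_n$ be the conditional expectation of $1_{A_n}$ onto the $C$-invariant functions. Relative property (T) gives $\|f_n-1_{A_n}\|_2\to0$. We have $0\leq f_n\leq1$, and $f_n\circ T_n^0=f_n$ wherever $T_n(x)\in C$. Since $T_n^0$ preserves $\mu$, it follows that $\mu(T_n^0A_n\triangle A_n)\to0$. This contradicts (iii).

(2)$\Rightarrow$(1): Let $S_0\subseteq S_1\subseteq\cdots$ be finite sets exhausting $K$, and put $D_i=C_K(S_i)$. By Lemma \ref{lem:infinite} and {\bf (H6)}, after discarding finitely many terms we may assume that each $D_i$ is abelian and has finite index in $C_G(S_i)$. Then $(G,D_i)$ does not have relative property (T).

Put $L_i=C_K(D_i)$. The groups $D_i$ decrease, so the groups $L_i$ increase. They exhaust $K$ because $S_i\subseteq L_i$. The group $D_i$ is central in $L_i$, and $(L_i,D_i)$ does not have relative property (T), since $(G,D_i)$ does not. Thus {\bf (H3)} holds and $G$ is stable.
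\end{proof}

\end{document}
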